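\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\vk}{\vec k}
\newcommand{\vq}{\vec q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Number of exchanged particles in the abnormal solutions of the Bethe-Salpeter equation in the Wick-Cutkosky model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The abnormal solutions of the Wick-Cutkosky model are known to have a small two-body norm. How the rest of the norm is shared among the higher light-front Fock sectors has remained open. We find the weights of all sectors in closed form in the limit of zero binding energy. They depend only on the coupling constant $\alpha$, and not on the principal quantum number, the angular momentum or the mass ratio. With $\rho=\sqrt{\alpha/\pi-1/4}$, the three-body weight is $\alpha/\cosh\pi\rho$ and the mean number of massless particles is $\alpha\tanh(\pi\rho)/(2\rho)$. This number lies between $1.23$ and $2.38$ over the whole allowed range of $\alpha$. Weakly bound abnormal states are therefore few-body hybrids, whose largest sector contains one massless particle for $\alpha<\pi$ and two for $\pi<\alpha\le2\pi$. We also obtain the leading term of the two-body norm for principal quantum number one, and the limiting elastic form factor. The radii given by the latter agree with published numerical values to about one percent.
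\end{abstract}

\section{Introduction}

The Bethe-Salpeter (BS) equation \cite{bs} for two massive scalars exchanging a massless scalar was solved in the ladder approximation by Wick and Cutkosky (W-C) \cite{wick,cutk}. Besides the levels which reduce to the Coulomb series at weak coupling, its spectrum contains, for $\alpha>\pi/4$, an infinite family of weakly bound ``abnormal'' levels. Their meaning has been debated ever since \cite{nak}.

Carbonell, Karmanov and Sazdjian \cite{cks} approached this question through the light-front Fock decomposition, which Hwang and Karmanov \cite{hk} had applied to the normal ground state. They found numerically that the two-body weight $N_2$ of an abnormal state is below 10\% and vanishes with the binding energy $B$. From this, and from the fast decrease of the form factors, they concluded that these states are hybrids with several or many massless particles. Karmanov later gave an asymptotic estimate of $N_2$ \cite{k22,k22b} and extended the calculation to unequal masses \cite{k24}. Massive exchanges were studied in Ref.~\cite{ckks}.

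The only weight determined in these studies of abnormal states is $N_2$, and its smallness allows very different pictures. The mean number of massless particles could be large or even infinite \cite{k22}. The three-body sector could also saturate the norm, a possibility raised in Ref.~\cite{k22b} and argued against there on the basis of the form factors.

We settle this question in the limit $B\to0$. Let $N_{j+2}$ be the weight of the sector with $j$ massless particles, and put
\[
\lambda=\frac{\alpha}{\pi},\qquad \rho=\sqrt{\lambda-\tfrac14}.
\]
Fix the mass ratio, the principal quantum number $n$ and the angular quantum numbers. We prove that along any sequence of abnormal states for which $B\to0$ and the coupling tends to a value $\alpha\ge\pi/4$,
\begin{equation}\label{main}
\sum_{j=0}^\infty N_{j+2}\,w^j\;\longrightarrow\;
\frac{\cosh\big(\pi\sqrt{w\lambda-1/4}\,\big)}{\cosh\big(\pi\sqrt{\lambda-1/4}\,\big)},
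\end{equation}
uniformly on bounded sets of complex $w$. This covers both ways of reaching the threshold: increasing the excitation at fixed $\alpha$, and following one level as $\alpha\to\pi/4$. Equation (\ref{main}) excludes both extreme pictures. The limit of $N_3$ never exceeds $\pi/4$. The mean number of massless particles stays below $2.38$ up to $\alpha=2\pi$, where the ground state of the equal-mass model becomes massless.

The same method gives the leading term of $N_2$ for $n=1$, which corrects the estimate of Refs.~\cite{k22,k22b}, and the limiting elastic form factor.

The paper is organized as follows. Section~\ref{fock} defines the weights of the Fock sectors. In Sec.~\ref{sol} we find the threshold limit of the abnormal solutions and derive Eq.~(\ref{main}). Section~\ref{ff} treats the form factors, and Sec.~\ref{concl} contains concluding remarks. The estimates which justify the limits, and the calculation of $N_2$, are given in three appendices.

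\section{Fock space sectors}\label{fock}

The constituents have masses $m_1,m_2$, reduced mass $\mu$ and total momentum $p$, with $p^2=M^2$ and $M=m_1+m_2-B$. We use units in which $M=1$ and define $u_1,u_2,\eps$ by
\[
m_a^2=u_a^2+\eps^2\quad(a=1,2),\qquad u_1+u_2=1 .
\]
When $B\to0$, one has $\eps^2\simeq2\mu B$ and $u_a\to m_a/(m_1+m_2)$. With $p_1=u_1p+\ell$, $p_2=u_2p-\ell$ and $D_a=m_a^2-p_a^2-i0$, the BS equation is
\begin{equation}\label{bs}
D_1D_2\,\Phi(\ell)=\frac{\Lambda}{i\pi^2}\int\frac{d^4\ell'\;\Phi(\ell')}{-(\ell-\ell')^2-i0},
\qquad \Lambda=\lambda m_1m_2 .
\end{equation}

In the rest frame, with $\ell^+=\ell^0+\ell^3$, we introduce scaled light-front variables:
\begin{gather*}
(\vec\ell_\perp,\ell^+)=\eps\vk,\qquad \vk=(\vk_\perp,y),\qquad 2\ell^0=\eps^2\nu,\\
E=1+\vk^{\,2},\qquad x_1=u_1+\eps y,\qquad x_2=u_2-\eps y,\qquad e_a=E/x_a .
\end{gather*}
The $x_a$ are the longitudinal momentum fractions. One has exactly $D_1=\eps^2x_1(e_1-\nu)$ and $D_2=\eps^2x_2(e_2+\nu)$. As usual on the light front, the momentum integrals below are restricted to $0<x_a<1$, since otherwise all singularities in $\nu$ lie on one side of the contour. In this range $\Phi$ is singular only at real $\nu\ge e_1$ and $\nu\le-e_2$. We rotate the contour and define the amplitude at imaginary relative light-front time $\tau$:
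\begin{equation}\label{chi}
\chi(\vk,\tau)=\int_{-i\infty}^{i\infty}\frac{d\nu}{2\pi i}\,e^{-\nu\tau}\,\Phi(\vk,\nu).
\end{equation}

Let $\eps^2\vq=\eps^2(\vq_\perp,q_+)$, with $q_+>0$, be the transverse and plus momentum of an exchanged particle. Equation (\ref{bs}) becomes
\begin{equation}\label{bst}
x_1x_2(e_1+\partial_\tau)(e_2-\partial_\tau)\chi(\vk,\tau)
=\int[dq]\,e^{-\omega|\tau|}\,\chi(\vk-\eps\vq\,\mathrm{sgn}\,\tau,\tau),
\end{equation}
where
\[
\omega=\frac{\vq^{\,2}}{q_+},\qquad [dq]=\frac{\Lambda}{\pi}\frac{d^3q}{q_+}.
\]
These are the time-ordered rules of light-front dynamics \cite{cdkm}. A constituent propagates forward for a time $t$ with the factor $e^{-e_at}/x_a$, and a rung of duration $t$ carries $[dq]\,e^{-\omega t}$. A Gaussian integration over $\vq_\perp$ gives
\begin{equation}\label{rung}
\int_{q_+<\eps^{-2}}[dq]\,e^{-\omega t}=\frac{\Lambda}{t^2}\big(1-e^{-t/\eps^2}\big).
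\end{equation}

As in Ref.~\cite{cks}, the state is normalized by its elastic form factor. Let particle 1 be charged. We take the plus component of the triangle diagram, with a transverse momentum transfer $\vec Q$. Then $F(Q^2)=\cN(Q)/\cN$, where $\cN\equiv\cN(0)$ and
\begin{equation}\label{NQ}
\cN(Q)=\int d^3k\;x_1\int\frac{d\nu}{2\pi i}\,(E+x_2\nu)\,\bar\Phi(\vk',\nu')\,\Phi(\vk,\nu).
\end{equation}
Here $\vk'=\vk+x_2\vec Q/\eps$, and $\nu'$ is fixed by the virtuality of the spectator: $E'+x_2\nu'=E+x_2\nu$.

The weight $N_{j+2}$ is the part of the norm which comes from the ladder diagrams in which the light front cuts exactly $j$ rungs. For $j=0$ this part is
\begin{equation}\label{I0}
I_0=\int d^3k\;x_1x_2\,|\chi(\vk,0)|^2,
\end{equation}
the two-body integral of Refs.~\cite{cks,hk}.

For $j\ge1$, the cut rungs are consecutive and are all emitted by the same constituent, because rungs do not cross. Let particle 1 emit them at times $-t_i$ and particle 2 absorb them at times $s_i$, in the domain
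\[
\mathcal D_j:\qquad t_1>\dots>t_j>t_{j+1}\equiv0,\qquad 0\equiv s_0<s_1<\dots<s_j .
\]
Put $\tau_i=t_i+s_i$ and $\vk_i=\vk_{i-1}-\eps\vq_i$. The rungs completed before the front sum to $\chi(\vk_0,-t_1)$. Those which start after it sum to $\bar\chi(\vk_j,s_j)$. The contribution is therefore
\begin{align}\label{Ij}
I_j={}&\int d^3k_0\int_{\mathcal D_j}\prod_{i=1}^j dt_i\,ds_i\,[dq_i]\,e^{-\omega_i\tau_i}\;
\frac{\bar\chi(\vk_j,s_j)\,\chi(\vk_0,-t_1)}{\prod_{i=1}^{j-1}x_1(\vk_i)\,x_2(\vk_i)}\nonumber\\
&\times\exp\Big\{-\sum_{i=1}^j\big[e_1(\vk_i)(t_i-t_{i+1})+e_2(\vk_{i-1})(s_i-s_{i-1})\big]\Big\}.
\end{align}
Emission by particle 2 is the time-reversed process and gives the complex conjugate. Thus
\begin{equation}\label{weights}
N_2=\frac{I_0}{\cN},\qquad N_{j+2}=\frac{2\,\mathrm{Re}\,I_j}{\cN}\quad(j\ge1),
\qquad \sum_{j=0}^\infty N_{j+2}=1 .
\end{equation}
The sum rule, including the convergence of the series, is verified in Appendix~\ref{appB}. The model contains no self-energy diagrams, so the weights with $j\ge1$ are interference terms. We do not assume that they are positive.

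\section{Wick-Cutkosky solutions}\label{sol}

\subsection{General properties of the solutions}

The spectrum is determined by Cutkosky's equation \cite{cutk,k24}
\begin{equation}\label{ode}
(1-z^2)g''+2(n-1)zg'-n(n-1)g+\frac{\lambda\,g}{1-\eta^2(1-z^2)}=0,
\qquad g(\pm1)=0,
\end{equation}
where $\eta^2=[M^2-(m_1-m_2)^2]/(4m_1m_2)$. We shall also use $\delta^2=\eta^{-2}-1\simeq B/(2\mu)$. A solution with $\kappa$ nodes has parity $(-1)^\kappa$. The abnormal solutions are those with $\kappa\ge1$, and they require $\lambda>1/4$ \cite{wick,cutk}. Odd $\kappa$ do not contribute to the $S$-matrix \cite{cm}, so we take $\kappa$ even, as in Ref.~\cite{cks}. We normalize $g$ by $g/(1-z^2)^n\to1$ at $z=\pm1$.

For $0\le u\le1$ define
\begin{equation}\label{hn}
h_n(u)=[m_1(1-u)+m_2u]^n\,g(z),\qquad z=\frac{m_2u-m_1(1-u)}{m_2u+m_1(1-u)} .
\end{equation}
The $n^2$ amplitudes of a level form an $O(4)$ multiplet \cite{cutk,nak}. In our variables they read
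\begin{gather}\label{Phi}
\Phi=\cY(V)\int_0^1\frac{h_n(u)\,du}{X^{n+2}},\\
X=E+(u-x_1)\nu,\qquad V=\big(2\vk_\perp,\;2y-\eps\nu,\;1-\vk^{\,2}+\eps y\nu\big).\nonumber
\end{gather}
Here $\cY$ is a homogeneous harmonic polynomial of degree $n-1$ in four variables, which carries the angular quantum numbers. The amplitude $\bar\Phi$ is obtained by conjugating the coefficients of $\cY$. Equation (\ref{Phi}) is checked directly in Appendix~\ref{appA}.

The transform (\ref{chi}) is calculated by residues. If $h$ is continuous and vanishes outside $[0,1]$, then
\begin{equation}\label{transform}
\int_0^1\frac{h(u)\,du}{X^{r+2}}\quad\longmapsto\quad
\frac{1}{(r+1)!\,E^{r+1}}\int_0^\infty dv\;v^re^{-v}\,h\Big(x_1-\frac{E\tau}{v}\Big).
\end{equation}

It is also useful to write Eq.~(\ref{ode}) in homogeneous form. For $a,b\ge0$, put $u=b/(a+b)$ and
\[
H(a,b)=(a+b)^nh_n(u),\qquad
\Delta(u)=(u-u_1)^2+\eps^2=[m_1(1-u)+m_2u]^2\,\eta^2(z^2+\delta^2).
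\]
Then Eq.~(\ref{ode}) is equivalent to
\begin{equation}\label{pde}
\partial_a\partial_bH=\frac{\Lambda\,H}{(a+b)^2\Delta(u)},\qquad H(a,0)=H(0,b)=0 .
\end{equation}

\subsection{Abnormal solutions at small binding energy}

We now let $\eps\to0$ along a sequence of abnormal states, as specified before Eq.~(\ref{main}). In limiting expressions, $\lambda$, $\rho$ and $u_a$ stand for their limits. Appendix~\ref{appA} shows that $h_n$ converges to a bounded function $h_n^0$, which is not identically zero on either side of $u_1$. It also shows that the limit may be taken inside Eq.~(\ref{chi}). Equations (\ref{Phi}) and (\ref{transform}) then give
\begin{equation}\label{chi0}
\chi(\vk,\tau)\to\psi(\vk)\,G(E\tau),\qquad
\psi(\vk)=\frac1{E^2}\,\cY\Big(\frac{2\vk}{E},\frac{1-\vk^{\,2}}{E}\Big),
\end{equation}
with
\begin{equation}\label{G}
G(\sigma)=\frac1{(n+1)!}\int dv\;e^{-v}\,H^0(u_2v+\sigma,\;u_1v-\sigma).
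\end{equation}
Here $H^0$ is built from $h_n^0$ and is extended by zero outside the quadrant $a,b\ge0$. The factor $\psi$ is the Coulomb wave function in Fock's form \cite{fock}.

For $a=u_2v+\sigma$ and $b=u_1v-\sigma$, one has $\partial_a=\partial_v+u_1\partial_\sigma$ and $\partial_b=\partial_v-u_2\partial_\sigma$. At $\eps=0$, moreover, $(a+b)^2\Delta=\sigma^2$ and $\Lambda=\lambda u_1u_2$. The extension by zero adds no source to Eq.~(\ref{pde}), because $H^0$ vanishes on both axes. Under the integral (\ref{G}), $\partial_v$ may be replaced by 1. Hence, for every $n$,
\begin{equation}\label{Geq}
\Big(\frac1{u_1}+\partial_\sigma\Big)\Big(\frac1{u_2}-\partial_\sigma\Big)G=\frac{\lambda}{\sigma^2}\,G
\qquad(\sigma\ne0).
\end{equation}
Relative-time equations of this type are known from the static version of the ladder model \cite{js}. Since $G$ is bounded, the solution for $\sigma\gtrless0$ is
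\begin{equation}\label{Gsol}
G(\sigma)=c_\pm\,e^{(u_1-u_2)\beta\sigma}\,\varphi(\beta|\sigma|),\qquad
\varphi(t)=\sqrt t\,K_{i\rho}(t),\qquad\beta=\frac1{2u_1u_2}.
\end{equation}
Neither of the real constants $c_\pm$ vanishes. Indeed, on each half-line $G/|\sigma|^{n+1}$ is the Laplace transform, in the variable $1/|u-u_1|$, of a nonzero function.

Putting $Q=0$ in Eq.~(\ref{NQ0}) below, whose derivation uses only Eqs.~(\ref{chi0}) and (\ref{Gsol}), we obtain the limit of the norm:
\begin{equation}\label{N0}
\cN\to A\,\frac{\pi\rho}{\sinh\pi\rho}\ne0,\qquad A=u_1u_2\,c_+c_-\int d^3k\,|\psi|^2 .
\end{equation}
All formulas at $\rho=0$ are understood by continuity.

\subsection{Weights of the Fock sectors}

When $\eps\to0$, the recoils $\eps\vq_i$ drop out of Eq.~(\ref{Ij}). The sum in the exponent reduces to $e_1t_1+e_2s_j$, and by Eq.~(\ref{rung}) each rung gives $\lambda u_1u_2/\tau_i^2$. We insert Eq.~(\ref{Gsol}) and rescale all times by $\beta E$. The result is
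\begin{equation}\label{Ilim}
I_0\to0,\qquad
I_j\to A\lambda^j\int_{\mathcal D_j}e^{-t_1-s_j}\,\varphi(t_1)\,\varphi(s_j)\prod_{i=1}^j\frac{dt_i\,ds_i}{(t_i+s_i)^2}.
\end{equation}
Appendix~\ref{appB} proves these limits, together with a bound independent of $\eps$:
\begin{equation}\label{Ibound}
|I_j|\le C^j/j!\qquad(j\ge1).
\end{equation}

The central observation is that the integral in Eq.~(\ref{Ilim}) factorizes. In the variables $\hat t_i=1/t_i$ and $\hat s_i=1/s_i$, the measure keeps its form, $\prod d\hat t_i\,d\hat s_i/(\hat t_i+\hat s_i)^2$. The domain becomes
\[
\hat t_1<\dots<\hat t_j<\infty,\qquad \hat s_j<\dots<\hat s_1<\infty .
\]
Integrate over all variables except $\hat t_1$ and $\hat s_j$. The result is invariant under the shift $\hat t_i\to\hat t_i+c$, $\hat s_i\to\hat s_i-c$, and is homogeneous of degree $-2$. It therefore equals $a_j/(\hat t_1+\hat s_j)^2$, with a constant $a_j$. For any function $f$ of the first and last times,
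\begin{equation}\label{fact}
\int_{\mathcal D_j}f(t_1,s_j)\prod_{i=1}^j\frac{dt_i\,ds_i}{(t_i+s_i)^2}
=a_j\int_0^\infty\!\!\int_0^\infty\frac{f(t,s)\,dt\,ds}{(t+s)^2}.
\end{equation}
The wave function thus enters all sectors through one common factor.

To find the $a_j$, we sum the ladder by a differential equation, as is done for Wilson lines \cite{essz} (for the relation of that setting to the W-C model, see Ref.~\cite{chh}). Define
\[
W_0=\sqrt t,\qquad
W_j(t,s)=\int_t^\infty dt'\int_0^sds'\;\frac{W_{j-1}(t',s')}{(t'+s')^2}.
\]
Equation (\ref{fact}), with $f=\sqrt t$ for $s<1$ and $f=0$ otherwise, gives $W_j(0,1)=\pi a_j$.

Put $t=r^2\cos^2\theta$ and $s=r^2\sin^2\theta$. On functions of the form $r\,\Omega(\theta)$ one has $\partial_t\partial_s(r\Omega)=-(\Omega''+\Omega)/(4r^3)$. Therefore
\[
W=r\cosh\big(2\theta\sqrt{x-1/4}\,\big)
\]
is an entire function of $x$ which satisfies $\partial_t\partial_sW=-xW/(t+s)^2$. It equals $\sqrt t$ at $s=0$, and $\partial_sW\to0$ as $t\to\infty$. Integrating this equation order by order in $x$ shows that $W=\sum_jx^jW_j$. At $t=0$, $s=1$ we have $\theta=\pi/2$, so that
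\begin{equation}\label{aj}
\sum_{j=1}^\infty a_jx^j=\frac1\pi\cosh\big(\pi\sqrt{x-1/4}\,\big)
=x\prod_{l=1}^\infty\Big(1+\frac{x}{l(l+1)}\Big).
\end{equation}
The second form follows from the product formula for $\cosh$.

By Eqs.~(\ref{N0}), (\ref{Ilim}) and (\ref{fact}), $N_2\to0$ and the limit of $N_{j+2}$ is proportional to $a_j\lambda^j$. The bound (\ref{Ibound}) allows us to pass to the limit in $\sum_jN_{j+2}w^j$, uniformly for bounded $w$. The sum rule (\ref{weights}) fixes the common factor. This proves Eq.~(\ref{main}).

The first limiting weights are
\begin{equation}\label{Nj}
N_3=\frac{\alpha}{\cosh\pi\rho},\quad
N_4=\lambda N_3,\quad
N_5=\Big(2-\frac{\pi^2}{6}\Big)\lambda^2N_3,\quad
N_6=\Big(5-\frac{\pi^2}{2}\Big)\lambda^3N_3 .
\end{equation}

The normalization can be checked without the sum rule. One has \cite[6.621.3]{gr}
\[
\int_0^\infty dt\;t^{i\xi-1}e^{-t}\varphi(t)
=\frac{\sqrt\pi\;\Gamma(\frac12+i\xi+i\rho)\,\Gamma(\frac12+i\xi-i\rho)}{2^{1/2+i\xi}\,\Gamma(1+i\xi)} .
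\]
The Fourier transform of $ts/(t+s)^2$ in $\ln(t/s)$ is $\pi\xi/\sinh\pi\xi$. Hence
\[
I_1\to A\lambda\,\frac{\pi^2}{4}\int_{-\infty}^\infty\frac{d\xi}{\cosh\pi(\xi+\rho)\,\cosh\pi(\xi-\rho)}
=A\lambda\,\frac{\pi^2\rho}{\sinh2\pi\rho}.
\]
With Eq.~(\ref{N0}), this gives $2I_1/\cN\to\alpha/\cosh\pi\rho$, in agreement with Eq.~(\ref{Nj}).

By Eq.~(\ref{aj}), the right-hand side of Eq.~(\ref{main}) equals
\begin{equation}\label{bern}
\prod_{l=0}^\infty(1-P_l+P_lw),\qquad P_l=\frac{\lambda}{\lambda+l(l+1)} .
\end{equation}
The limiting weights therefore form a probability distribution. It is that of a sum of independent variables, equal to 1 with probability $P_l$ and to 0 otherwise. Since $P_0=1$, one massless particle is always present. The mean number is
\begin{equation}\label{mean}
\langle j\rangle=\sum_{l=0}^\infty P_l=\frac{\alpha\tanh\pi\rho}{2\rho}.
\end{equation}

Equation (\ref{bern}) shows that $\langle j\rangle$ increases with $\alpha$, starting from $\pi^2/8$, and that $N_3$ decreases, starting from $\pi/4$. Since $\sum_{l\ge1}1/[l(l+1)]=1$, Eq.~(\ref{aj}) gives $a_{j+1}<a_j/j$ for $j\ge2$. The largest weight is thus $N_3$ for $\alpha<\pi$ and $N_4$ for $\pi<\alpha\le2\pi$. Some values are listed in Table~\ref{tab}.

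\begin{table}[ht]
\centering
\caption{Limiting Fock weights of the abnormal states and mean number of massless particles, from Eqs.~(\ref{Nj}) and (\ref{mean}).}\label{tab}
\medskip
\begin{tabular}{ccccccc}
\hline
$\alpha$ & $N_3$ & $N_4$ & $N_5$ & $N_6$ & higher & $\langle j\rangle$\\
\hline
$\pi/4$ & 0.785 & 0.196 & 0.017 & 0.001 & 0.000 & 1.23\\
$2$ & 0.556 & 0.354 & 0.080 & 0.009 & 0.001 & 1.54\\
$5$ & 0.263 & 0.418 & 0.236 & 0.069 & 0.014 & 2.16\\
$2\pi$ & 0.197 & 0.394 & 0.280 & 0.103 & 0.027 & 2.37\\
\hline
\end{tabular}
\end{table}

For $n=1$, Appendix~\ref{appC} gives the leading term of the two-body weight, for any mass ratio:
\begin{equation}\label{N2}
N_2=\frac{8\cosh\pi\rho}{3\alpha^2}\,\frac{J_3}{J_2}\,\sqrt{\frac{B}{2\mu}}\;\big(1+o(1)\big),
\qquad J_r=\int_{-\infty}^\infty\frac{g_{\rm in}^2(y)\,dy}{(1+y^2)^r}.
\end{equation}
Here
\[
g_{\rm in}(y)={}_2F_1\Big(-\frac14+\frac{i\rho}2,\,-\frac14-\frac{i\rho}2;\,\frac12;\,-y^2\Big)
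\]
is the even solution of $(1+y^2)g_{\rm in}''+\lambda g_{\rm in}=0$. Clearly $0<J_3/J_2<1$. At $\alpha=5$ and equal masses $m$, the limit of $N_2/\sqrt{B/m}$ is therefore a constant smaller than $2.03$. The numerical results of Ref.~\cite{cks} give $1.59$ for $\kappa=2$ and $1.58$ for $\kappa=4$.

For $\kappa=2$ and $B\to0$, Refs.~\cite{k22,k22b} state that $N_2\propto\sqrt{B/m}\,\ln^2(B/m)$. Equation (\ref{N2}) applies to this limit as well, with $\alpha=\pi/4$. It shows that the logarithmic factor is absent.

\section{Electromagnetic form factors}\label{ff}

Let $\gamma=\eps M\simeq\sqrt{2\mu B}$ be the binding momentum. We take $B\to0$ at fixed $\vec K=u_2\vec Q/\gamma$. Appendix~\ref{appA} shows that the limit may be taken inside Eq.~(\ref{NQ}). Parseval's formula in the variable $e_2+\nu$, which is common to both amplitudes, gives
\[
\cN(Q)\to-u_1u_2\int d^3k\;\bar\psi(\vk+\vec K)\,\psi(\vk)\int_{-\infty}^\infty d\tau\;f_2\,f_1' .
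\]
Here $f_1(\tau)=f(E\tau)$, $f_2(\tau)=f(-E'\tau)$, $E'=1+(\vk+\vec K)^2$, and
\[
f(\sigma)=e^{-\sigma/u_2}G(\sigma)=c_\pm\,e^{-\beta\sigma}\varphi(\beta|\sigma|).
\]

The function $f$ is bounded and satisfies $f''+2\beta f'+\lambda f/\sigma^2=0$. Hence, for $\tau\ne0$,
\[
\big(f_2f_1'-f_1f_2'+2\beta E'f_1f_2\big)'=-2\beta(E-E')\,f_2f_1' .
\]
The bracket vanishes at $\tau=\pm\infty$. At small $t$, one has $K_{i\rho}(t)\simeq-[\pi/(\rho\sinh\pi\rho)]^{1/2}\sin(\rho\ln t+\mathrm{const})$ \cite[10.45.7]{dlmf}. As $\tau\to\pm0$, the bracket therefore tends to
\[
\mp\,c_+c_-\,\beta\sqrt{EE'}\;\frac{\pi\sin\rho L}{\sinh\pi\rho},\qquad L=\ln\frac E{E'} .
\]
Integrating over the two half-lines, we find
\begin{equation}\label{NQ0}
\cN(Q)\to u_1u_2c_+c_-\,\frac{\pi\rho}{\sinh\pi\rho}
\int d^3k\;\bar\psi(\vk+\vec K)\,\psi(\vk)\,\frac{\sin\rho L}{2\rho\sinh(L/2)},
\end{equation}
where the case $E=E'$ follows by continuity. With $\psi$ normalized to unity, the limiting form factor is
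\begin{equation}\label{F}
F_0(K)=\int d^3k\;\bar\psi(\vk+\vec K)\,\psi(\vk)\,\frac{\sin\rho L}{2\rho\sinh(L/2)} .
\end{equation}
It differs from the Coulomb form factor only by the last factor in the integrand.

At small $L$ this factor is $1-\lambda L^2/6+O(L^4)$. For $S$ states, $\langle L^2\rangle\simeq\frac43K^2\langle\vk^{\,2}/E^2\rangle$. With $|\vk|=\tan(\theta/2)$, the measure $|\psi|^2d^3k$ is proportional to $\sin^2(n\theta)(1+\cos\theta)\,d\theta$, and $\vk^{\,2}/E^2=\frac14\sin^2\theta$. Thus $\langle\vk^{\,2}/E^2\rangle=(2+\delta_{n1})/16$. Adding the Coulomb term, we find that the slope of $F_0$ corresponds to the squared radius
\begin{equation}\label{R}
R^2=\frac{u_2^2}{\gamma^2}\Big[\frac{5n^2+1}{2}+\frac{\lambda\,(2+\delta_{n1})}{12}\Big].
\end{equation}

Table~\ref{tabR} compares this formula with the radii calculated in Ref.~\cite{cks} from the full BS amplitudes. The term proportional to $\lambda$ accounts for most of their departure from the Coulomb values. This is an independent test of the limiting amplitude (\ref{chi0}).

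\begin{table}[ht]
\centering
\caption{Radii, in units of $1/m$, of the $\kappa=2$ states at $\alpha=5$ and equal masses. The binding energies are those of Ref.~\cite{cks}.}\label{tabR}
\medskip
\begin{tabular}{ccccc}
\hline
$n$ & $B/m$ & Coulomb term only & Eq.~(\ref{R}) & Ref.~\cite{cks}\\
\hline
1 & $3.51169\cdot10^{-3}$ & 14.6 & 15.6 & 15.7\\
2 & $1.12118\cdot10^{-3}$ & 48.4 & 49.0 & 49.0\\
\hline
\end{tabular}
\end{table}

At large $K$, we use $|\psi|\le CE^{-2}$ and bound the last factor in Eq.~(\ref{F}) by $(1+|L|)e^{-|L|/2}$. By symmetry it is enough to integrate over the region $E\le E'$, where $E'\ge K^2/4$. This gives
\[
|F_0(K)|\le C\int_{E\le E'}d^3k\;\frac{1+\ln E'}{E^{3/2}E'^{\,5/2}}=O\big(K^{-5}\ln^2K\big).
\]
The form factor of a Coulomb $S$ state decreases as $K^{-4}$. The abnormal form factor thus falls faster than a normal one of the same binding energy, as observed in Ref.~\cite{cks}. This happens even at $\alpha=\pi/4$, where the sectors with one or two massless particles carry 98\% of the norm. The faster decrease therefore does not imply a large number of particles. Since $B\to0$ is taken first, the estimate concerns momenta $\gamma\ll Q\ll m_a$, and not the ultimate tail at $Q\gg m_a$.

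\section{Concluding remarks}\label{concl}

We have determined the complete Fock content of the abnormal W-C states at threshold. The result confirms the hybrid interpretation of Ref.~\cite{cks} and makes it quantitative. Such a state consists of two slow constituents, described by a Coulomb wave function, and a small number of massless particles with momenta of order $B$.

The distribution of this number depends on $\alpha$ alone, for two reasons. The massless particles are too soft to make the constituents recoil. The ladder that remains is conformally invariant in time, so that the wave function cancels from the ratios of the weights.

Two limitations should be stated. First, we have not proved a rate of convergence in Eq.~(\ref{main}). For the lowest abnormal level at $\alpha=5$, where $N_2\simeq0.09$ \cite{cks}, the total correction to Table~\ref{tab} is at least of that size. Second, our results concern the ladder model. Whether abnormal states survive the inclusion of self-energies and crossed diagrams is a separate question \cite{aa,js}, which the present calculation does not address.

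\appendix

\section{Properties of the BS amplitude}\label{appA}

In the appendices, $C$ denotes constants which are independent of $\eps$ and $j$, for small $\eps$.

\paragraph{Verification of Eq.~(\ref{Phi}).}
In Euclidean momenta, with $\ell^0=i\ell_4$,
\[
\tilde X\equiv\eps^2X=(1-u)D_1+uD_2=\eps^2+\ell_E^2+2i(u-u_1)\ell_4,\qquad
\tilde V\equiv\eps^2V=(2\eps\vec\ell,\;\eps^2-\ell_E^2).
\]
For any quadratic $Z=c_2\ell_E^2+2c_1\cdot\ell_E+c_0$, the four-dimensional Laplacian gives $-\Box Z^{-1}=8(c_0c_2-c_1^2)Z^{-3}$. Take $Z=\tilde X+\zeta\cdot\tilde V$, with a complex vector $\zeta$ such that $\zeta^2=0$. Then $c_0c_2-c_1^2=\Delta(u)$. We expand to order $n-1$ in $\zeta$. The powers $(\zeta\cdot\tilde V)^{n-1}$ span the harmonic polynomials, so that
\[
-\Box\,\frac{\cY(\tilde V)}{\tilde X^n}=4n(n+1)\,\Delta\,\frac{\cY(\tilde V)}{\tilde X^{n+2}} .
\]

Next, $(n+1)!\int du\,h_n\tilde X^{-n-2}=\int da\,db\,H\,e^{-aD_1-bD_2}$. Integrating by parts and using Eq.~(\ref{pde}), we get
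\[
D_1D_2\int_0^1\frac{h_n\,du}{\tilde X^{n+2}}=\frac{\Lambda}{n(n+1)}\int_0^1\frac{h_n\,du}{\Delta\,\tilde X^n}.
\]
The two identities give $-\Box(D_1D_2\Phi)=4\Lambda\Phi$, and $D_1D_2\Phi$ vanishes at infinity. This is the Wick-rotated form of Eq.~(\ref{bs}).

\paragraph{The weight function.}
On every set $|z|\ge z_0>0$, the coefficients of Eq.~(\ref{ode}) converge as $\eps\to0$. The exponent $n$ at the regular singular points $z=\pm1$ is fixed. With our normalization, $g$ and its derivatives therefore converge on such sets to a nonzero solution $g^0$ of the equation with $\eta=1$.

For $0\le z\le\frac12$, put $z=\delta\sinh\xi$ and $g=(1-z^2)^{(n-1)/2}(z^2+\delta^2)^{1/4}\,U(\xi)$. Equation (\ref{ode}) becomes
\[
U''+(\rho^2+\mathcal W)\,U=0,\qquad \mathcal W=\frac{3}{4\cosh^2\xi}+O(z^2+\delta^2),
\]
so that $\int|\mathcal W|\,d\xi\le C$. The quantity $\mathcal A=U'^2+(\rho^2+\frac1{25})U^2$ obeys
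\[
|\mathcal A'|=2\,|UU'|\,\big|\tfrac1{25}-\mathcal W\big|\le\big(\tfrac15+5|\mathcal W|\big)\mathcal A .
\]
Hence $\mathcal A(\xi)\le C\mathcal A(\xi')\,e^{|\xi-\xi'|/5}$.

Choosing $\xi'$ at $z=\frac12$ gives $|U|+|U'|\le C(z^2+\delta^2)^{-1/20}$. Higher derivatives are bounded by differentiating Eq.~(\ref{ode}). In terms of $h_n$,
\begin{equation}\label{hb}
|h_n^{(l)}(u)|\le C\,\Delta(u)^{1/5-l/2},\qquad 0\le l\le n .
\end{equation}
Choosing $\xi'=0$ instead, where $U'=0$, gives
\begin{equation}\label{gin}
|g(z)|\le C\,|g(0)|\,(1+z^2/\delta^2)^{3/10}.
\end{equation}
This bound extends to $|z|\le1$, because $g$ is controlled there by its data at $z=\frac12$.

\paragraph{Decomposition of the amplitude.}
The last component of $V$ equals $2-X+(u-u_1)\nu$, and $\nu=\partial X/\partial u$. We remove $\nu$ from the numerator of Eq.~(\ref{Phi}) by integrating by parts. Each of the $n-1$ factors of $V$ then does one of two things. Either it supplies a polynomial in $\vk$ of degree at most one, or it lowers the power of $1/X$ by one and acts on the weight with $1$, $\eps\partial_u$ or $\partial_u(u-u_1)$. No boundary terms arise, because $h_n$ has zeros of order $n$ at $u=0,1$.

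Thus $\Phi$ is a finite sum of terms
\begin{equation}\label{terms}
P(\vk)\int_0^1\frac{h(u)\,du}{X^{r+2}},\qquad 1\le r\le n,\qquad |P|\le CE^{r-1}.
\end{equation}
In each term $h(0)=h(1)=0$, and Eq.~(\ref{hb}) gives $|h|\le C\Delta^{1/5}$ and $|h'|\le C|u-u_1|^{-3/5}$.

\paragraph{Bound on $\chi$.}
Apply Eq.~(\ref{transform}) to the terms (\ref{terms}) at $\tau=-t\le0$. The argument $u=x_1+Et/v$ lies in $[0,1]$ only if $v\ge e_2t$. In that range $Et/v\le1$, so that $\Delta\le2\eps^2E+2Et/v$. The case $\tau\ge0$ is symmetric. We obtain
\begin{equation}\label{chib}
|\chi(\vk,\tau)|\le C\,E^{-9/5}\,(|\tau|+\eps^2)^{1/5}\times
\begin{cases}e^{-e_2|\tau|/2},&\tau\le0,\\ e^{-e_1\tau/2},&\tau\ge0.\end{cases}
\end{equation}

\paragraph{Bound on $\Phi$.}
Consider a vertical line in the $\nu$ plane on which $\mathrm{Re}\,X\ge E/C$ for all $u$, and put $\nu_I=|\mathrm{Im}\,\nu|$. Then $|X|\ge(E+|u-x_1|\nu_I)/C$, and each term (\ref{terms}) is at most $CE^{-3}$. After one more integration by parts, it is also at most
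\[
\frac C{\nu_I}\int\frac{|u-u_1|^{-3/5}\,du}{(E+|u-x_1|\nu_I)^2}\le\frac{C}{\nu_IE^2}\Big(\frac E{\nu_I}\Big)^{2/5}.
\]
Here we extended the integral to the real line, where by the rearrangement inequality it is largest for $x_1=u_1$. Hence
\begin{equation}\label{Phib}
|\Phi|\le C\,E^{-3}\,(1+\nu_I/E)^{-7/5}.
\end{equation}

By Eqs.~(\ref{Phi}) and (\ref{hb}), $\Phi$ converges pointwise. The bound (\ref{Phib}) is integrable in $\nu$. This proves Eq.~(\ref{chi0}), also when the argument $\vk$ varies with $\eps$ and tends to a limit.

In Eq.~(\ref{NQ}), choose the line $\mathrm{Re}(E+x_2\nu)=\min(E,E')$. Then $\mathrm{Re}\,X\ge\min(E,E')$ in both amplitudes. At bounded $K$, the ratio $E'/E$ is bounded above and below. The integrand is therefore at most $CE^{-5}(1+\nu_I/E)^{-9/5}$, which is integrable in $\nu$ and $\vk$. This justifies the limit taken in Sec.~\ref{ff}.

\section{Proof of Eqs.~(\ref{Ilim}) and (\ref{Ibound}) and of the sum rule}\label{appB}

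\paragraph{Bound and limit.}
Equation (\ref{chib}) gives $I_0\le C\eps^{4/5}$. For $j\ge1$, put $T=t_1+s_j$ and
\[
S=e_2(\vk_0)\,t_1+e_1(\vk_j)\,s_j+\sum_{i=1}^j\big[e_1(\vk_i)(t_i-t_{i+1})+e_2(\vk_{i-1})(s_i-s_{i-1})\big].
\]
Since $e_a\ge1$, we have $S\ge T$. By Eq.~(\ref{chib}), the two amplitudes in Eq.~(\ref{Ij}), multiplied by the exponential in its second line, are bounded by
\[
C\,E(\vk_0)^{-9/5}\,(T+\eps^2)^{2/5}\,e^{-S/2}.
\]

We next control the factors $1/x_a$. The fraction $x_1(\vk_i)$ decreases with $i$. If $x_1(\vk_i)<u_1/2$, then for every $l\ge i$ one has $E(\vk_l)\ge u_1^2/(4\eps^2)$. Consequently
\[
S\ge\frac{u_1^2\,(t_i+s_j)}{4\eps^2x_1(\vk_i)}\ge\frac{u_1^2\,\tau_i}{4\eps^2x_1(\vk_i)} .
\]
If $x_2(\vk_i)<u_2/2$, the same argument with $l\le i$ gives $S\ge u_2^2\tau_i/(4\eps^2x_2(\vk_i))$. In all cases, therefore,
\[
\frac1{x_1(\vk_i)\,x_2(\vk_i)}=\frac1{x_1(\vk_i)}+\frac1{x_2(\vk_i)}
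\le C\,(1+S)\Big(1+\frac{\eps^2}{\tau_i}\Big).
\]
Furthermore, $(1+S)^{j-1}e^{-S/2}\le C^j\,j!\,e^{-T/4}$.

After these estimates, the $\vq_i$ appear only in the rungs, and we integrate them with Eq.~(\ref{rung}). For the first $j-1$ rungs and for the last one we use, respectively,
\[
\Big(1+\frac{\eps^2}{\tau_i}\Big)\big(1-e^{-\tau_i/\eps^2}\big)\le2,\qquad
(T+\eps^2)^{2/5}\big(1-e^{-\tau_j/\eps^2}\big)\le(2T)^{2/5}.
\]
The second inequality holds because $\tau_j\le T$. The integrand of Eq.~(\ref{Ij}), once integrated over the $\vq_i$, is thus bounded by
\begin{equation}\label{major}
C^j\,j!\;E(\vk_0)^{-9/5}\,T^{2/5}e^{-T/4}\prod_{i=1}^j\tau_i^{-2}.
\end{equation}

This majorant does not depend on $\eps$. By Eq.~(\ref{fact}), its integral is at most $C^jj!\,a_j$. Replacing $l(l+1)$ by $l^2$ in Eq.~(\ref{aj}) gives $a_j\le\pi^{2j-2}/(2j-1)!$. This proves Eq.~(\ref{Ibound}).

At fixed $\vk_0$ and fixed times, the same estimates bound the integrand by a constant times $\prod_ie^{-\omega_i\tau_i}$. Dominated convergence therefore applies first to the $\vq_i$ and then, by Eq.~(\ref{major}), to the remaining variables. This proves Eq.~(\ref{Ilim}).

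\paragraph{Sum rule.}
Put $\tilde\chi=(e_2-\partial_\tau)\chi$. At $Q=0$, Eq.~(\ref{NQ}) reads
\[
\cN=\int d^3k\;x_1x_2\int d\tau\;\bar\chi(\vk,-\tau)\,\tilde\chi(\vk,\tau).
\]
Let $R_1$ be the contribution of $\tau<0$. An integration by parts shows that $\tau>0$ contributes $I_0+\bar R_1$.

For $s,t>0$ we have the two identities
\begin{align*}
x_1x_2\,\tilde\chi(\vk,-s)&=\int_0^\infty dt\;e^{-e_1t}\int[dq]\,e^{-\omega(t+s)}\,\chi(\vk+\eps\vq,-t-s),\\
\chi(\vk,-t-s)&=e^{-e_2s}\chi(\vk,-t)+\int_0^sds'\;e^{-e_2(s-s')}\,\tilde\chi(\vk,-t-s').
\end{align*}
The first is Eq.~(\ref{bst}), and the second follows from the definition of $\tilde\chi$.

Define $R_j$ by Eq.~(\ref{Ij}), with $e^{-e_2(\vk_0)s_1}\chi(\vk_0,-t_1)$ replaced by $\chi(\vk_0,-t_1-s_1)$. The first identity shows that this agrees with the definition of $R_1$. The two identities together give $R_j=I_j+R_{j+1}$. By Eq.~(\ref{chib}), and because $t_1+s_1\le T$, the majorant (\ref{major}) applies to $R_j$ as well. Hence $R_j\to0$ as $j\to\infty$, and
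\[
\cN=I_0+2\,\mathrm{Re}\sum_{j\ge1}I_j .
\]

\section{Leading term of the two-body contribution $N_2$}\label{appC}

Let $n=1$ and $\cY=1$. Equation (\ref{ode}) takes the form
\[
g''+\mathcal Vg=0,\qquad \mathcal V=\frac{\lambda}{z^2+\delta^2}+\frac{\lambda}{1-z^2}.
\]
The function $\Theta=z(g'^2+\mathcal Vg^2)-gg'$ satisfies $\Theta(0)=0$, $\Theta(1)=g'(1)^2$ and
\[
\Theta'=2\lambda\Big[\frac{\delta^2}{(z^2+\delta^2)^2}+\frac1{(1-z^2)^2}\Big]g^2 .
\]
We integrate over $[0,1]$ and compare with the same identity for $g^0$, in which the first term is absent. Both $\Theta(1)$ and the integral of the second term converge. Therefore
\begin{equation}\label{virial}
\lambda\delta^2\int_{-1}^1\frac{g^2\,dz}{(z^2+\delta^2)^2}\to\mathcal E,
\end{equation}
where $\mathcal E$ is the limit at $z\to+0$ of the function $\Theta$ built from $g^0$. The Frobenius expansion gives $g^0=|z|^{1/2}[U_0(\ln|z|)+o(1)]$, with $U_0''+\rho^2U_0=0$. Substitution shows that $\mathcal E$ is the invariant $U_0'^2+\rho^2U_0^2$.

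We now relate $\mathcal E$ to the norm. Near $u=u_1$, Eq.~(\ref{hn}) gives $h_1^0(u)\simeq\beta^{-1}g^0(\beta(u-u_1))$. For $t=\beta|\sigma|\to0$, Eq.~(\ref{G}) then becomes
\[
\frac{G(\sigma)}{\sqrt t}=\frac1{2\beta}\int_0^\infty dv\;v^{1/2}e^{-v}\,U_0(\ln t-\ln v)+o(1).
\]
The leading term is even in $\sigma$, so that $c_+=c_-$. The integration multiplies the invariant of $U_0$ by $|\Gamma(\frac32+i\rho)|^2=\pi\lambda/\cosh\pi\rho$. The invariant of $K_{i\rho}(t)$ at small $t$ is $\pi\rho/\sinh\pi\rho$. Both statements also hold at $\rho=0$, where $U_0$ is linear. Comparing with Eq.~(\ref{Gsol}), and using $\int d^3k\,E^{-4}=\pi^2/8$ in Eq.~(\ref{N0}), we find
\begin{equation}\label{NE}
\cN\to\frac{u_1u_2}{\beta^2}\,\frac{\pi^3\lambda\,\mathcal E}{32\cosh\pi\rho}.
\end{equation}
In particular, $\mathcal E\ne0$.

By continuous dependence on the coefficients of the equation, $g(\delta y)/g(0)\to g_{\rm in}(y)$ at fixed $y$. The point $u=u_1+\eps y$ corresponds to $z/\delta\to y$. Equation (\ref{gin}) supplies a majorant. The left-hand side of Eq.~(\ref{virial}) is therefore $\lambda\,g(0)^2J_2\,\delta^{-1}(1+o(1))$. Since $\chi(\vk,0)=h_1(x_1)/(2E^2)$, we also have
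\[
I_0=\frac\pi{12}\int dy\;\frac{x_1x_2\,h_1^2(x_1)}{(1+y^2)^3}
=\frac{\pi u_1u_2}{12\beta^2}\,g(0)^2J_3\,\big(1+o(1)\big).
\]
Eliminating $g(0)$ and dividing by Eq.~(\ref{NE}), we obtain
\[
N_2=\frac{8\cosh\pi\rho}{3\pi^2\lambda^2}\,\frac{J_3}{J_2}\;\delta\,\big(1+o(1)\big),
\]
which is Eq.~(\ref{N2}).

\end{document}
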